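\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\D}{\mathrm d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bounded solutions of $\dv u=f$ and Lipschitz graphs]
{Bounded solutions of $\dv u=f$ and a Carleson condition on Lipschitz graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among all function spaces described by the size of wavelet coefficients, we
determine those in which $\dv u=f$ always has a bounded solution. The necessary
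and sufficient condition is that the coefficients satisfy a Carleson condition
along every Lipschitz hypersurface. For translation invariant spaces we also
determine when the solution can depend linearly on $f$. Under the Carleson
condition we construct, by a geometrically convergent hierarchical process, a
local solution for each term in the expansion of $f$. These local solutions obey
explicit exponential bounds, and the sum of their moduli is bounded. The same
theorem holds for the curl equation, with Lipschitz curves in place of
hypersurfaces. An example of Schioppa shows that it fails for forms of every
intermediate degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

Let $Y$ be a space of distributions on $\RR^n$, $n\ge2$. Following Cohen, DeVore
and Tadmor \cite{CDT2024}, we call $Y$ \emph{admissible} if for some $\gamma$ the
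problem
\begin{equation}\label{eq:div}
\dv u=f,\qquad \|u\|_{L^\infty}\le\gamma\|f\|_Y,
\end{equation}
can be solved for all $f\in Y$. We call it \emph{critical} if, in addition, $u$
cannot be chosen linearly in $f$. Bourgain and Brezis \cite{BB2003} discovered
that $L^n$ is critical. The two questions raised in \cite{CDT2024} are which
function spaces are admissible, and how the solutions can be constructed.

By duality, admissibility is an embedding theorem for $BV$, and many such
theorems are known. They cover $L^{n,\infty}$ and measures of
$(n-1)$-dimensional growth \cite{MZ1977,Mey2002,CDT2024}, as well as the Besov,
Triebel--Lizorkin and Lorentz scales \cite{VS2010,Sto2022,SSS2025}. The
weak-$\ell^1$ wavelet estimates of \cite{CDPX1999,CDDD2003} belong to the same
circle of ideas. In the opposite direction, Van Schaftingen \cite{VS2006} found
necessary conditions in terms of traces on planes. The coarea formula gives an
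exact test, but it involves all sets of finite perimeter, and it does not say
how large the coefficients of $f$ may be.

We answer the first question for all spaces with a wavelet description. Expand
\[
f=\sum_Q c_Q\dv v_Q,\qquad c_Q\ge0,
\]
where $v_Q$ is a normalized Lipschitz vector field supported near the dyadic
cube $Q$. The obvious solution $\sum c_Qv_Q$ is bounded if $\sum c_Q\chi_Q$ is
bounded. We show that the right requirement is weaker: the sums
\begin{equation}\label{eq:informal}
\sum_{\ell(Q)\le r}c_Q\chi_Q\quad
\text{must have bounded averages on Lipschitz hypersurfaces of size }r .
\end{equation}
Under this condition each $v_Q$ can be replaced by a field $u_Q$ with the same
divergence, still supported near $Q$, so that $\sum c_Q|u_Q|$ is bounded. The
field $u_Q$ is exponentially small wherever the smaller cubes pile up. Its
majorant has the form used by Jones \cite{Jon1983} for the $\bar\partial$
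equation with Carleson data.

In section \ref{sec:theory} we state this theorem, prove that the condition is
necessary, and characterize admissible and critical spaces. We work out the
scales of Besov and Triebel--Lizorkin spaces of Morrey type, with all their
borderline cases. We also show that hyperplanes cannot replace Lipschitz
hypersurfaces in \eqref{eq:informal}. Section \ref{sec:onestep} contains the
basic step, which diverts a field from a set that is thin on all Lipschitz
graphs. This step is an explicit formula for $n=2$, and for the curl equation in
any dimension. For the divergence with $n\ge3$ it is a convex problem with an
explicit constraint. In section \ref{sec:hier} we iterate the step, in the spirit
of the hierarchical decompositions of \cite{Tad2016}.

We are concerned only with boundedness. Solutions which also gain one derivative
are obtained, for certain critical Sobolev, Besov and Triebel--Lizorkin spaces,
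in \cite{BB2003,BB2007,BMR2013,BRWY2019} and recently in
\cite{Ars2026a,Ars2026b,DDSWY2026}. We do not claim this additional regularity.

\section{Theory}\label{sec:theory}

\subsection{A Carleson condition on Lipschitz graphs}

It is convenient to use $k$-forms, $1\le k\le n-1$. We write $u\sim v$ if
$\D u=\D v$ in the sense of distributions on $\RR^n$. For $k=n-1$ we identify
forms with vector fields, and $u\sim v$ means $\dv u=\dv v$. For $k=1$ it means
that $u$ and $v$ have the same curl.

Cubes are closed, with sides parallel to the axes. The side length of $Q$ is
$\ell(Q)$, and $\lambda Q$ is its concentric dilate. A \emph{bump on $Q$} is a
$k$-form on $\RR^n$ which vanishes outside $Q$ and has Lipschitz constant at most
$1/\ell(Q)$. In particular it is bounded by $1$.

A \emph{$k$-graph of size $r$} is the graph $\Gamma$ of an $L$-Lipschitz map from
a cube of side $r$ in a coordinate $k$-plane into the orthogonal $(n-k)$-plane.
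We let $\sigma_\Gamma$ be the probability measure on $\Gamma$ which projects to
normalized Lebesgue measure on that cube. The constant $L$ depends only on $n$
and is fixed in section \ref{sec:hier}.

Let $(Q_i)$ be any countable family of cubes, with sides $\ell_i$ and weights
$c_i\ge0$. We put
\begin{equation}\label{eq:carleson}
[c]_{k,\lambda}:=\sup_{r>0}\ \sup_{\Gamma}\ \sum_{\ell_i\le r}c_i\,\sigma_\Gamma(\lambda Q_i),
\end{equation}
where $\Gamma$ runs over the $k$-graphs of size $r$. Let
$\gamma_k(c)\in[0,\infty]$ be the least $\gamma$ such that every finite sum
$v=\sum c_iv_i$, with $v_i$ a bump on $Q_i$, admits $u\sim v$ with
$\|u\|_{L^\infty}\le\gamma$.

\begin{theorem}\label{thm:main}
There are constants $L$ and $C$, depending only on $n$, such that for
$k\in\{1,n-1\}$ and every weighted family of cubes
\begin{equation}\label{eq:twosided}
C^{-1}[c]_{k,1/2}\le\gamma_k(c)\le C\,[c]_{k,3}.
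\end{equation}
More precisely, suppose that $0<M:=[c]_{k,3}<\infty$ and let $v_i$ be a bump on
$Q_i$. Then there are $u_i\sim v_i$ such that almost everywhere
\begin{equation}\label{eq:jones}
|u_i|\le C\,\chi_{2Q_i}\exp\Big(-\frac1{CM}\sum_{\ell_j\le\ell_i}c_j\chi_{2Q_j}\Big)
\qquad\text{and}\qquad\sum_ic_i|u_i|\le CM .
\end{equation}
\end{theorem}

The lower bound is proved in section \ref{sec:nec}, and the rest in sections
\ref{sec:onestep} and \ref{sec:hier}.

\begin{remark}\label{rem:linear}
Whenever $|b_i|\le c_i$, dominated convergence shows that $\sum b_i\,\D v_i$
converges unconditionally in $\mathcal D'$ and that $\sum b_iu_i$ is a bounded
primitive. This primitive is linear in $(b_i)$. Thus the nonlinearity of the
problem enters only through the size of the coefficients, just as the
splittings of $f$ in \cite{CDT2024} are determined by $|f|$.
\end{remark}

\begin{remark}
By the Hahn--Banach theorem, $\gamma_{n-1}(c)$ is the best constant $\gamma$ in
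\[
\sum_ic_i\Big|\int g\dv v_i\Big|\le\gamma\int|\nabla g|
\]
for all bumps $v_i$ and test functions $g$. So \eqref{eq:twosided} describes, up
to dilation of the cubes, all weighted $\ell^1$ estimates of this kind for $BV$.
By \eqref{eq:jones}, the inequality holds with $\gamma=CM$ even when $g$ takes
values in an arbitrary Banach space, where no coarea formula is available.
\end{remark}

\subsection{Necessity of the condition}\label{sec:nec}

Here $1\le k\le n-1$ and $L$ are arbitrary, and constants may depend on $L$.

\begin{lemma}\label{lem:flux}
Let $\Gamma$ be a $k$-graph of size $r$ over the first $k$ coordinates. Let $\Phi$
be continuous and vanish at distance more than $Ar$ from $\Gamma$. If
$u\sim\Phi\,\D x_1\wedge\dots\wedge\D x_k$, then
$|\int\Phi\,\D\sigma_\Gamma|\le C_A\|u\|_{L^\infty}$.
\end{lemma}

\begin{proof}
By scaling, $r=1$. Consider the Lipschitz prism
$\{x+se_n:x\in\Gamma,\ 0\le s\le H\}$ with $H=A+1+\operatorname{diam}\Gamma$. Its
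boundary has $k$-dimensional area at most $C_A$. After mollification, the two
forms have the same integral over this boundary, by Stokes' theorem. The form
$\D x_1\wedge\dots\wedge\D x_k$ vanishes on the lateral faces, and $\Phi$ vanishes
near the top. Removing the mollification gives the claim.
\end{proof}

Given $\Gamma$ of size $r$, apply the lemma to
$\Phi=\sum c_i\,\ell_i^{-1}\dist(\cdot,\RR^n\setminus Q_i)$, summed over finitely
many cubes which meet $\Gamma$ and have $\ell_i\le r$. Since
$\Phi\ge\frac14\sum c_i\chi_{\frac12Q_i}$, this proves the lower bound in
\eqref{eq:twosided}, in every degree.

\subsection{Admissible spaces and critical spaces}

For a dyadic cube $Q$ with center $x_Q$, write $\psi_Q(x)=\psi((x-x_Q)/\ell(Q))$.
We call a quasi-normed space $Y\subset\mathcal D'(\RR^n)$ a \emph{smoothness
space} if there are integers $\kappa,m$ and a quasi-normed space $y$ of sequences
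indexed by the dyadic cubes with the following properties.
\begin{itemize}
\item[(Y0)] The space $y$ contains the finitely supported sequences, and
$|b|\le|c|$ implies $\|b\|_y\le\|c\|_y$. The operator
$(\mathcal Nc)_Q=\sum c_{Q'}$, summed over the cubes $Q'$ of the same size which
meet $Q$, is bounded on $y$.
\item[(Y1)] Each $f\in Y$ has an expansion $f=\sum\dv(c_Qv_Q)$ in $\mathcal D'$.
Here $v_Q$ is a bump on $\kappa Q$, $c_Q\ge0$, $\|c\|_y\le C\|f\|_Y$, and the
product $c_Qv_Q$ is linear in $f$.
\item[(Y2)] If $\psi\in C_c^\infty(B(0,\rho))$ has vanishing moments up to order
$m$ and $c$ is finitely supported, then
$\|\sum c_Q\ell(Q)^{-1}\psi_Q\|_Y\le C_\rho\|\psi\|_{C^m}\|c\|_y$.
\end{itemize}
These are the usual wavelet analysis and atomic synthesis properties. For (Y1),
note that a smooth compactly supported tensor product wavelet is a partial
derivative of a compactly supported function. For sequences indexed by the dyadic
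cubes we abbreviate
\[
[c]_{n-1}:=[\,|c|\,]_{n-1,1},\qquad [c]_0:=\sup_x\sum_{Q\ni x}|c_Q| .
\]

\begin{theorem}\label{thm:spaces}
Let $Y$ be a smoothness space.
\begin{itemize}
\item[(a)] $Y$ is admissible if and only if $[c]_{n-1}\le C\|c\|_y$ for all $c\in y$.
\item[(b)] Suppose that translations are uniformly bounded on $Y$. Then
\eqref{eq:div} has a linear solution operator if and only if
$[c]_0\le C\|c\|_y$ for all $c\in y$.
\end{itemize}
A translation invariant smoothness space is therefore critical exactly when the
first inequality holds and the second fails.
\end{theorem}

\begin{proof}
(a) Assume the inequality and expand $f$ as in (Y1). For the family
$(\kappa Q,c_Q)$, the number $M$ of Theorem \ref{thm:main} is at most
$[\mathcal N^{2\kappa}c]_{n-1}\le C\|f\|_Y$. Remark \ref{rem:linear} gives the
solution.

For the converse let $\psi(x',x_n)=\alpha(x')\beta(x_n)$, with smooth compactly
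supported factors. We take $\alpha\ge0$, equal to $1$ on
$[-\frac12,\frac12]^{n-1}$ and supported in $[-1,1]^{n-1}$. We take $\beta=1$ for
$|x_n|\le1+2L\sqrt n$, and adjust it outside this interval so that its moments up
to order $m$ vanish. Let $\Gamma$ be an $(n-1)$-graph of size $r$, say over the
variables $x'$. If $Q$ meets $\Gamma$, then the second factor of $\psi_Q$ equals
$1$ at each point of $\Gamma$ where the first is nonzero. Hence $\psi_Q\ge\chi_Q$
on $\Gamma$. Let $\Phi=\sum|c_Q|\psi_Q$, summed over finitely many such cubes with
$\ell(Q)\le r$. By (Y2), $\|\partial_n\Phi\|_Y\le C\|c\|_y$. Solving
\eqref{eq:div} with $f=\partial_n\Phi$ and using Lemma \ref{lem:flux}, we get
$\sum|c_Q|\sigma_\Gamma(Q)\le C\|c\|_y$.

(b) If the inequality holds, then $u=\sum c_Qv_Q$ is linear in $f$ and bounded by
$[\mathcal N^\kappa c]_0$. Conversely, let $K$ be a linear solution operator. As
in \cite{BB2003}, we average over the translations $T_z$. With an invariant mean
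$\mathfrak m$ on the bounded functions on $\RR^n$, define
\[
\langle\widetilde Kf,h\rangle=\mathfrak m\big(z\mapsto\langle T_{-z}KT_zf,h\rangle\big),
\qquad h\in L^1 .
\]
Then $\widetilde K$ is a bounded linear solution operator which commutes with
translations. Let $\Phi=\sum|c_Q|\psi_Q$, summed over finitely many cubes
containing a point $x_0$. By (Y2), the difference quotients of $\partial_i\Phi$
converge in $Y$. Therefore
\[
\partial_j\widetilde K\partial_i\Phi=\widetilde K\partial_i\partial_j\Phi
=\partial_i\widetilde K\partial_j\Phi .
\]
The function $\Psi=\sum_i(\widetilde K\partial_i\Phi)_i$ thus satisfies
$\partial_j\Psi=\dv\widetilde K\partial_j\Phi=\partial_j\Phi$. So $\Phi-\Psi$ is
constant. As $\Phi$ has compact support,
$\sum|c_Q|=\Phi(x_0)\le2\|\Psi\|_{L^\infty}\le C\|c\|_y$.
\end{proof}

\subsection{Besov and Triebel--Lizorkin data of Morrey type}

Consider the spaces $\dot B^{s,\tau}_{p,q}$ and $\dot F^{s,\tau}_{p,q}$, with
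$0<p<\infty$, $0<q\le\infty$ and $\tau\ge0$. They include the classical scales
($\tau=0$), the Morrey spaces with $p>1$, and $BMO^{-1}$. Scaling in
\eqref{eq:div} forces $s+1=n/p-n\tau$, which we assume. We represent each element
by its wavelet series. By the atomic and wavelet characterizations of
\cite{YY2010,LSUYY2012}, these are smoothness spaces. With
$\mu:=np\tau=n-(s+1)p$, their sequence norms in our normalization are
\begin{align*}
\|c\|_b&=\sup_R\big\|(A_j(R))_{j\ge0}\big\|_{\ell^q},\qquad
A_j(R)^p=2^{-j\mu}\sum_{Q\subset R,\ \ell(Q)=2^{-j}\ell(R)}|c_Q|^p,\\
\|c\|_f&=\sup_R\ \ell(R)^{-\mu/p}
\Big\|\Big(\sum_{Q\subset R}\big(\ell(Q)^{(\mu-n)/p}|c_Q|\chi_Q\big)^q\Big)^{1/q}\Big\|_{L^p},
\end{align*}
where $R$ runs over the dyadic cubes.

\begin{corollary}
If $(s+1)p>1$, both spaces are admissible. If $(s+1)p<1$, neither is. If
$(s+1)p=1$, then $\dot B^{s,\tau}_{p,q}$ is admissible exactly when
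$q\le\min(1,p)$, and $\dot F^{s,\tau}_{p,q}$ is admissible exactly when $p\le1$.
All admissible spaces in these scales with $\tau>0$ are critical.
\end{corollary}

\begin{proof}
The three cases are $\mu<n-1$, $\mu>n-1$ and $\mu=n-1$. Let $c\ge0$ have norm $1$
in either space, so that $A_j(R)\le1$ and $c_Q\le1$. An $(n-1)$-graph $\Gamma$ of
size $r$ meets a bounded number of dyadic cubes $R$ with $r\le\ell(R)<2r$. Fix
one. Let $\mathcal G_j$ be the set of its descendants of generation $j$ which
meet $\Gamma$. There are at most $C2^{j(n-1)}$ of them, and each has
$\sigma_\Gamma(Q)\le C2^{-j(n-1)}$. Put
\[
B_j=2^{-j(n-1)}\sum_{Q\in\mathcal G_j}c_Q^p\le2^{-j(n-1-\mu)}A_j(R)^p .
\]
Using H\"older's inequality if $p\ge1$, and $c_Q\le c_Q^p$ if $p\le1$, we obtain
\[
\sum_{Q\in\mathcal G_j}c_Q\sigma_\Gamma(Q)\le CB_j^{\min(1,1/p)} .
\]
The sum over $j$ is bounded if $\mu<n-1$. It is also bounded in the Besov case if
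$\mu=n-1$ and $q\le\min(1,p)$.

Now let $\mu=n-1$, $p\le1$ and $\|c\|_f=1$. By the same count, there is $j_0$
such that every cube $Q$ has a descendant $E_Q$ of generation $j_0$ which misses
$\Gamma$. For $Q\in\bigcup\mathcal G_j$, the sets $E_Q$ overlap at most $j_0$
times almost everywhere, because none of them contains a cube meeting $\Gamma$.
Hence
\[
\sum_jB_j\le C\ell(R)^{1-n}\int\sup_{Q\subset R}\ell(Q)^{-1}c_Q^p\chi_Q\le C .
\]

For the negative statements, let $\mathcal F_j$, $j\ge1$, consist of the dyadic
cubes of side $2^{-j}$ in $[0,1]^n$ with a face on $\{x_n=0\}$. Each of the
following sequences is supported on $\bigcup\mathcal F_j$, and testing on this
hyperplane gives $[c]_{n-1}=\infty$.
\begin{itemize}
\item For $\mu>n-1$, take $c_Q=1$. The numbers $A_j(R)$ decay geometrically, so
$c$ belongs to $b$ for every $q$, and hence to $f$.
\item For $\mu=n-1$, take $c_Q=1/j$ on $\mathcal F_j$. Then $c\in b$ if $q>1$. At
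height $x_n\approx2^{-j}$, the function inside the $L^p$ norm in $\|c\|_f$ is at
most $C2^{j/p}/j$. So $c\in f$ if $p>1$.
\item For $\mu=n-1$ and $q>p$, take $c_Q=1$ on those cubes of $\mathcal F_j$ whose
first integer coordinate is divisible by $j$, and $c_Q=0$ otherwise. Then
$A_j(R)^p\le2/j$ for $j\ge1$ and $\ell(R)\le1$, so $c\in b$.
\end{itemize}
Finally, if $\mu>0$, the sequence equal to $1$ on the cubes $[0,2^{-j}]^n$,
$j\ge0$, and to $0$ elsewhere belongs to $b$ and to $f$, and has $[c]_0=\infty$.
\end{proof}

\subsection{Hyperplanes and intermediate degrees}

\begin{proposition}\label{prop:sharp}
Fix any $L$. Let $\mathcal G$ be either the class of all $k$-graphs or the class
of affine ones. Suppose that a nonzero normal $k$-current $T$ has compact support
$F$, with $\sigma_\Gamma(F)=0$ for all $\Gamma\in\mathcal G$. Then there is a
weighted family with $\gamma_k(c)=\infty$ for which the supremum
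\eqref{eq:carleson}, with $\lambda=3$ and $\Gamma\in\mathcal G$, is finite.
\end{proposition}

\begin{proof}
Let $F_r$ be the closed $3\sqrt n\,r$-neighborhood of $F$. For each $\rho>0$ we
have $\sigma_\Gamma(F_r)\to0$ as $r\to0$, uniformly over $\Gamma\in\mathcal G$ of
size at least $\rho$. Indeed, graphs of large size give little mass to $F_1$. The
remaining graphs which meet $F_1$ form a compact family, on which
$\sigma_\Gamma(F_r)$ is upper semicontinuous, so Dini's theorem applies. Choose
$1=r_1>r_2>\cdots$ so that $\sigma_\Gamma(F_{r_{j+1}})\le2^{-j}$ whenever
$\Gamma\in\mathcal G$ has size at least $r_j$.

Generation $j$ of our family consists of the cubes of side $r_j$, centered on
$\frac12r_j\mathbb Z^n$, which meet $F$. All weights equal $1$. The triples of
these cubes lie in $F_{r_j}$ and have bounded overlap. In \eqref{eq:carleson},
the first generation with $r_j\le r$ contributes at most $C$, and each later one
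at most $C2^{-j}$. So the supremum is finite. Slicing into flat graphs also gives
$|F_{r_j}|\le C2^{-j}$.

Take a test form $\omega$ with $T(\omega)>0$. If $\omega$ is small enough, a
partition of unity writes it, near $F$, as a sum of bumps on the cubes of any
given generation. Adding the first $J$ generations gives a sum of bumps $v$ with
$v=J\omega$ near $F$ and $\|v\|_{L^{2n}}\le C$. Suppose that $u\sim v$ and
$\|u\|_{L^\infty}\le\gamma$, and mollify both forms. On a ball containing $F_1$,
the Poincar\'e lemma in $W^{1,2n}$ \cite{IL1993} and the Sobolev embedding give
$v-u=\D h$ with $|h|\le C(1+\gamma)$. Then
$T(v)=T(u)+\partial T(h)\le C(1+\gamma)$. Removing the mollification gives
$JT(\omega)\le C(1+\gamma)$. Since $J$ is arbitrary, $\gamma_k(c)=\infty$.
\end{proof}

\begin{remark}
Taking for $T$ the unit sphere shows that testing on hyperplanes is not
sufficient for the divergence equation. On the other hand, the Carleson bound in
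the proof applies to any compact purely $(n-1)$-unrectifiable set $F$, whatever
its dimension. Theorem \ref{thm:main} then gives bounded solutions for the
resulting family.
\end{remark}

\begin{remark}
In the preprint \cite{Sch2016}, Schioppa constructs for each $k\ge2$ a nonzero
normal $k$-current in $\RR^{k+2}$ whose support is purely $2$-unrectifiable. We
may multiply it by a cutoff and embed it in $\RR^n$. By Fubini's theorem, its
support is null for every $\sigma_\Gamma$. So for $2\le k\le n-2$, the upper
bound in \eqref{eq:twosided} fails for every $L$. We do not have a geometric
criterion in these degrees. Nothing else in this paper depends on \cite{Sch2016}.
\end{remark}

\section{One-step constructions}\label{sec:onestep}

From now on $k\in\{1,n-1\}$. The constants $C,C_1,C_2$ depend only on $n$. In
particular, they do not depend on $\eps$.

\begin{lemma}\label{lem:step}
For each $0<\eps<1$ there are $L_\eps,N_\eps,C_\eps$, depending only on $n$ and
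$\eps$, with the following property. Let $U$ be open, with
$\sigma_\Gamma(U)\le1/N_\eps$ for all $L_\eps$-Lipschitz $k$-graphs of size $1$.
Then every bump $v$ on $Q=[0,1]^n$ admits a form $z\sim v$, vanishing outside
$Q$, such that
\[
|z|\le C_\eps\quad\text{a.e.},\qquad|z|\le C\eps\quad\text{a.e. on }U .
\]
\end{lemma}

\subsection{An explicit construction for the curl and for $n=2$}

For $k=1$ we use the width function of Alberti, Cs\"ornyei and Preiss
\cite{ACP2010}. Take $L_\eps=N_\eps=1/\eps$. For each $j$, put
$U_j=U\cap\{0<x_j<1\}$ and
\[
h_j(x)=\sup\Big(\big|\{s\le x_j+a:\ \xi(s)\in U_j\}\big|-a\Big).
\]
The supremum is over $a\ge0$ and over the $L_\eps$-Lipschitz graphs $\xi$,
parametrized by the $j$th coordinate $s\le x_j+a$, which end at $x+ae_j$. By
assumption, $0\le h_j\le\eps$. For $\theta>0$ and $w\perp e_j$ we claim that
\begin{gather*}
\big|\{s\in[0,\theta]:x+se_j\in U_j\}\big|\le h_j(x+\theta e_j)-h_j(x)\le\theta,\\
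|h_j(x+w)-h_j(x)|\le\eps|w| .
\end{gather*}
A competitor $(\xi,a)$ for $x+\theta e_j$ gives the competitor $(\xi,a+\theta)$
for $x$. This proves the upper bound in the first line. A competitor $(\xi,a)$
for $x$ gives one for $x+\theta e_j$: use $(\xi,a-\theta)$ if $a\ge\theta$, and
otherwise prolong $\xi$ straight to $x+\theta e_j$. This proves the lower bound.
Prolonging $\xi$ by a segment to $x+w+(a+\eps|w|)e_j$, and using symmetry, proves
the second line.

Thus $h_j$ is Lipschitz, $|\D h_j|\le C$, and $|\D h_j-\D x_j|\le C\eps$ a.e.\ on
$U_j$. For $v=\sum v^j\D x_j$, the form
\[
z=v-\D\Big(\sum_jh_jv^j\Big)=\sum_jv^j(\D x_j-\D h_j)-\sum_jh_j\,\D v^j
\]
proves Lemma \ref{lem:step} for $k=1$.

\subsection{A variational construction for the divergence}

We need to know that a separating surface of bounded area has a substantial
piece on a Lipschitz graph. This is a version of the theorem of Jones, Katz and
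Vargas \cite{JKV1997}. We give a short proof based on the Legendre transform.

\begin{lemma}\label{lem:piece}
For $K,\alpha>0$ there are $L',\beta>0$, depending only on $n,K,\alpha$, with the
following property. Let $s$ be a regular value of $g\in C^\infty(\RR^n)$, and put
$E=\{g>s\}\cap Q$ and $\Sigma=\{g=s\}\cap(0,1)^n$. If
\[
\cH^{n-1}(\Sigma)\le K,\qquad\min(|E|,|Q\setminus E|)\ge\alpha,
\]
then $\sigma_\Gamma(\Sigma)\ge\beta$ for some $L'$-Lipschitz $(n-1)$-graph of
size $1$.
\end{lemma}

\begin{proof}
We have $\int_Q\int_Q|\chi_E(x)-\chi_E(y)|\ge\alpha$. Pass from $x$ to $y$ one
coordinate at a time and apply Fubini's theorem. After relabeling the
coordinates, and replacing $(g,s)$ by $(-g,-s)$ if necessary, we find $0<a<b<1$
for which
\[
A=\{x'\in(0,1)^{n-1}:\ g(x',a)>s>g(x',b)\}
\]
has measure at least $\alpha':=\alpha/(2n)$. The number of points of $\Sigma$ above
$x'$ has integral at most $K$. So, with $m=\lceil2K/\alpha'\rceil$, this number is
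at most $m$ on a set $A'\subset A$ with $|A'|\ge\alpha'/2$.

For $0<\theta<1$ define
\[
H_\theta(x')=\max_{a\le y\le b}\int_a^y\big(\chi_E(x',t)-\theta\big)\,\D t .
\]
Since $|H_\theta(x')-H_\theta(x'')|\le\int_0^1|\chi_E(x',t)-\chi_E(x'',t)|\,\D t$,
difference quotients show that $H_\theta$ has total variation at most $CK$ in
$(0,1)^{n-1}$.

Fix $x'\in A'$. The integrand is positive near $a$ and negative near $b$. It is a
nonzero constant near any $t$ with $(x',t)\notin\Sigma$. Hence every maximizer $y$
satisfies $(x',y)\in\Sigma$. It follows that $\theta\mapsto H_\theta(x')$ is the
maximum of at most $m$ affine functions, with slopes $a-y$ where
$(x',y)\in\Sigma$. It has at most $m-1$ corners. With $\theta_j=j/(m+2)$, it is
therefore affine on one of the intervals $[\theta_j,\theta_{j+1}]$, $1\le j\le m$.
For this $j$, the number
\[
\phi_j(x'):=a+(m+2)\big(H_{\theta_j}(x')-H_{\theta_{j+1}}(x')\big)
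\]
satisfies $(x',\phi_j(x'))\in\Sigma$.

One value of $j$ serves on a set of measure at least $\alpha'/(2m)$. The function
$\phi_j$ is defined on the whole cube and has total variation at most $CmK$. By
Lipschitz approximation in $BV$ \cite[Theorem 5.34]{AFP2000}, it agrees with an
$L'$-Lipschitz function outside a set of measure $CmK/L'$. Choose $L'$ so that
this is at most $\beta:=\alpha'/(4m)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step} for $k=n-1$]
Let $C_0$ be the constant in the relative isoperimetric inequality for $Q$. Take
$L',\beta$ from Lemma \ref{lem:piece} with $K=1/\eps$ and
$\alpha=(\eps/(2C_0))^n$. Put $L_\eps=L'$ and $N_\eps=2/\beta$. Let $\rho=\eps$ on
$U$ and $\rho=2/\beta$ off $U$, so that $\rho\ge\eps$ everywhere.

Let $g$ be smooth and let $s$ be a regular value. Define $E_s,\Sigma_s$ as in
Lemma \ref{lem:piece}, and put $\alpha_s=\min(|E_s|,|Q\setminus E_s|)$. We claim
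that
\begin{equation}\label{eq:isop}
2\alpha_s\le\int_{\Sigma_s}\rho\,\D\cH^{n-1}.
\end{equation}
This is clear if $2\alpha_s\le\eps\cH^{n-1}(\Sigma_s)$. Otherwise
$\cH^{n-1}(\Sigma_s)<2\alpha_s/\eps\le K$. The isoperimetric inequality
$\alpha_s^{1-1/n}\le C_0\cH^{n-1}(\Sigma_s)$ then gives $\alpha_s\ge\alpha$. With
the graph of Lemma \ref{lem:piece},
\[
\cH^{n-1}(\Sigma_s\setminus U)\ge\sigma_\Gamma(\Sigma_s)-\sigma_\Gamma(U)\ge\beta/2 .
\]
So the right side of \eqref{eq:isop} is at least $1$, which proves the claim.

Let $\bar g$ be the mean of $g$ on $Q$. By Sard's theorem, \eqref{eq:isop} and the
coarea formula,
\[
\int_Q|g-\bar g|\le\int_\RR2|E_s|\,|Q\setminus E_s|\,\D s\le\int_Q\rho\,|\nabla g| .
\]
Since $|\dv v|\le n$, we get
$|\int v\cdot\nabla g|=|\int_Q(g-\bar g)\dv v|\le n\int_Q\rho|\nabla g|$. The
Hahn--Banach theorem gives a field $z$ on $Q$ with $|z|\le n\rho$ and
$\int_Qz\cdot\nabla g=\int v\cdot\nabla g$ for all smooth $g$. Extend $z$ by zero.
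\end{proof}

\begin{remark}
The proof shows that the closed convex sets $\{|z|\le n\rho\}$ and $\{z\sim v\}$
meet in $L^2(Q)$. Projection onto the first is a pointwise truncation. Projection
onto the second is a Neumann problem for the Laplacian on $Q$. Alternating the two
converges weakly to a valid $z$ \cite{Bre1965}.
\end{remark}

\section{A hierarchical construction}\label{sec:hier}

\subsection{Splitting the residual into bumps}

The part of $z$ on $U$ is small but rough. We smooth it, at the scale of the
distance $\delta(x)=\dist(x,\RR^n\setminus U)$, by a regularization of de Rham
type.

\begin{lemma}\label{lem:split}
In the setting of Lemma \ref{lem:step}, assume also that $\delta\le\eps\le1/10$.
Then
\[
v\sim z\chi_{\RR^n\setminus U}+C_1\eps\sum_Pv_P,
\]
where the $v_P$ are bumps on countably many cubes $P$ which satisfy
\begin{equation}\label{eq:whitney}
\sum_P\chi_{2P}\le C_1\chi_{2Q},\qquad\ell(P)\le\delta\le C_1\ell(P)\quad\text{on }2P .
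\end{equation}
\end{lemma}

\begin{proof}
Let $t$ be a small multiple of the regularized distance
\cite[Chapter VI]{Ste1970}. Thus $t=0$ off $U$, while on $U$ it is smooth and
\[
C^{-1}\delta\le t\le\delta/2,\qquad|\nabla t|\le1/2,\qquad|\nabla^2t|\le C/\delta .
\]
For $|y|\le1$, the map $F_y(x)=x+t(x)y$ is a bi-Lipschitz homeomorphism of
$\RR^n$. Fix an even mollifier $\zeta$ supported in the unit ball. For a bounded
form $\omega$ put
\[
\cR\omega(x)=\int F_y^*\omega(x)\,\zeta(y)\,\D y
=\int\big(1+\D t(x)\wedge\iota_y\big)\,\omega(x+t(x)y)\,\zeta(y)\,\D y ,
\]
where $\iota_y$ is contraction with $y$. Bi-Lipschitz pullbacks preserve bounded
closed forms \cite[Chapter X]{Whi1957}, hence so does $\cR$. Since $t$ and
$\nabla t$ vanish a.e.\ off $U$, we have $\cR\omega=\omega$ a.e.\ there. Since
$\zeta$ is even, $\cR$ reproduces constant forms.

For $x\in U$, substitute $\xi=x+t(x)y$. The resulting kernel is smooth, of size
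$O(t^{-n})$, and has $x$-gradient $O(t^{-n-1})$. Therefore
\begin{equation}\label{eq:smooth}
|\cR\omega(x)|+\delta(x)|\nabla\cR\omega(x)|\le C\|\omega\|_{L^\infty(B(x,t(x)))},
\qquad x\in U,
\end{equation}
and the ball on the right lies in $U$. Now let
\[
\tilde z=v+\cR(z-v)=\cR z-(\cR v-v).
\]
Then $\tilde z\sim v$, $\tilde z=z$ a.e.\ off $U$, and $\tilde z$ vanishes at
distance more than $\eps$ from $Q$. At a point $x\in U$, apply \eqref{eq:smooth}
to $\omega=z$ and to $\omega=v-v(x)$. Since $v$ is $1$-Lipschitz, we obtain
\[
|\tilde z|+\delta|\nabla\tilde z|\le C\eps+C\delta\le C\eps\qquad\text{a.e. on }U .
\]

Take a Whitney covering of $U$ by cubes $P$ whose doubles have bounded overlap
and satisfy $\ell(P)\le\delta\le C\ell(P)$ on $2P$. Take a subordinate partition
of unity with $|\nabla\theta_P|\le C/\ell(P)$. Each $\theta_P\tilde z$ is $C\eps$
times a bump on $P$. Keep only the cubes for which it is nonzero. They lie within
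$\eps$ of $Q$ and have side at most $\eps$, so $2P\subset2Q$.
\end{proof}

\subsection{A contraction with exponential weights}

We now fix $\eps=\min\{1/10,\,1/(2eC_1^2)\}$ and $\lambda=C_1\eps$. The constant
$L$ in the definition of graphs is the larger of the values $L_\eps$ for $k=1$
and $k=n-1$.

Consider a weighted family, normalized so that $[c]_{k,3}=1$. Choose $\varphi_i$
with $\chi_{2Q_i}\le\varphi_i\le\chi_{3Q_i}$ and Lipschitz constant at most
$2/\ell_i$. For $r>0$ and for any cube $Q$, not necessarily in the family, define
\[
S_r=\sum_{\ell_i\le r}c_i\varphi_i,\qquad W_Q=\chi_{2Q}\exp(-\eta S_{\ell(Q)}),
\]
with the convention $e^{-\infty}=0$.

\begin{lemma}\label{lem:contract}
There is $\eta>0$, depending only on $n$, such that every bump $v$ on every cube
$Q$ satisfies $v\sim w+\lambda\sum_Pv_P$, where $v_P$ is a bump on $P$ and
\[
|w|\le CW_Q,\qquad\lambda\sum_PW_P\le\tfrac12W_Q,\qquad
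\lambda\sum_P\chi_{2P}\le\tfrac12\chi_{2Q}.
\]
\end{lemma}

\begin{proof}
The quantity $[c]_{k,3}$ is unchanged when the family is translated or dilated.
So we may assume $Q=[0,1]^n$. Slicing a cube $R$ into flat $k$-graphs gives
\begin{equation}\label{eq:volume}
\sum_{\ell_i\le\ell(R)}c_i\,|3Q_i\cap R|\le|R| .
\end{equation}
Apply this to the cube of side $12r$ centered at $x$. We find that the weights of
the cubes with $r<\ell_i\le2r$ and $x\in3Q_i$ add up to at most $4^n$. Summing over
dyadic ranges of $\ell_i$, we conclude that
\begin{equation}\label{eq:lip}
\sum_{r<\ell_i\le1}c_i\varphi_i\quad\text{has Lipschitz constant at most }C/r .
\end{equation}

Let $U=\{S_1>N\}$. This set is open, because $S_1$ is lower semicontinuous. By
Chebyshev's inequality, $\sigma_\Gamma(U)\le1/N$ for every $k$-graph of size $1$.
By \eqref{eq:volume}, also $|U\cap R|\le1/N$ for every unit cube $R$. Fix
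$N\ge N_\eps$ so large that $1/N$ is less than the volume of a ball of radius
$\eps$. Then $\delta\le\eps$, and Lemmas \ref{lem:step} and \ref{lem:split} apply.
They give the decomposition, with $w=z\chi_{\RR^n\setminus U}$.

Each $x\in2P$ is within distance $C_1\ell(P)$ of a point where $S_1\le N$. By
\eqref{eq:lip} with $r=\ell(P)$,
\[
S_1\le S_{\ell(P)}+N+C_2\qquad\text{on }2P .
\]
Take $\eta=1/(N+C_2)$. Then $W_P\le e\,\chi_{2P}W_Q$. The last two assertions now
follow from \eqref{eq:whitney}, since $e\lambda C_1\le\frac12$. Finally, $w$
vanishes unless $x\in Q$ and $S_1(x)\le N$. So $|w|\le eC_\eps W_Q$, and $C_\eps$
now depends only on $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We may assume $M=1$. Start with a bump $v$ on a cube $Q$. Apply Lemma
\ref{lem:contract} to $v$, then to each of the bumps $v_P$, and so on. After $J$
steps we have
\[
v\sim w^{(0)}+\dots+w^{(J-1)}+\lambda^J\sum_{P\in\mathcal P_J}v_P ,
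\]
where the cubes of $\mathcal P_J$ are counted with multiplicity. By induction,
\[
\lambda^J\sum_{P\in\mathcal P_J}W_P\le2^{-J}W_Q,\qquad
\lambda^J\sum_{P\in\mathcal P_J}\chi_{2P}\le2^{-J},\qquad
|w^{(J)}|\le C2^{-J}W_Q .
\]
All the series involved converge absolutely and boundedly, so the relations
$\sim$ may be summed term by term. The residual after $J$ steps is bounded by
$2^{-J}$. Hence $u=\sum_Jw^{(J)}$ converges in $L^\infty$, $u\sim v$, and
$|u|\le CW_Q$. Taking $v=v_i$ and using $\varphi_j\ge\chi_{2Q_j}$ gives the first
estimate in \eqref{eq:jones}.

The second estimate follows by the summation argument of \cite{Jon1983}. Fix $x$
and put $b_i=c_i\chi_{2Q_i}(x)$. Take any finite set of indices, and number it
$1,\dots,I$ in order of nondecreasing side length. Then
\[
\sum_{i=1}^Ic_i|u_i(x)|\le C\sum_{i=1}^Ib_i\,e^{-\eta(b_1+\dots+b_i)}
\le C\int_0^\infty e^{-\eta s}\,\D s=\frac C\eta .
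\]
This proves \eqref{eq:jones}, and with it the upper bound in
\eqref{eq:twosided}. \qed

\end{document}
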